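\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Generalized Fleming--Viot processes\\ whose stationary distributions are Dirichlet mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a one-parameter class of generalized Fleming--Viot processes, Handa showed that the stationary distribution is a mixture over the Dirichlet random measure with the same parameter measure. We determine all reproduction and mutation mechanisms with this property. Apart from a trivial case they form a two-parameter family, whose stationary distributions are the Dirichlet mixtures of Pitman--Yor random measures with nonnegative parameters. We also find all mechanisms that leave the Dirichlet law itself stationary; every reproduction measure with a finite negative moment at $1$ occurs. Finally, we prove Handa's irreversibility conjecture and extend it to the two-parameter family.
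\end{abstract}

\section{Introduction}\label{sec1}

Sampling calculations for a population model are most useful when its equilibrium is known explicitly. The standard example is the Wright--Fisher diffusion with generator $x(1-x)G''+[c_1(1-x)-c_2x]G'$, where $c_1,c_2>0$. Its stationary distribution is the beta law $B_{c_1,c_2}$, with density proportional to $x^{c_1-1}(1-x)^{c_2-1}$. On a general type space $E$, a finite measure $m$ takes the place of $(c_1,c_2)$, and the equilibrium is the law $\cD_m$ of the Dirichlet random measure.

In generalized Fleming--Viot processes \cite{DK,BL,F}, a single reproduction or mutation event may involve a positive fraction of the population. With two types the generator acts on polynomials $G$ by
\begin{equation}\label{A}
\begin{split}
AG(x)={}&\int_{[0,1]}\frac{\Lambda(du)}{u^2}\bigl[xG((1-u)x+u)+(1-x)G((1-u)x)-G(x)\bigr]\\
&+\int_{[0,1]}\frac{M(du)}{u}\bigl[c_1G((1-u)x+u)+c_2G((1-u)x)-(c_1+c_2)G(x)\bigr].
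\end{split}
\end{equation}
Here $\Lambda$ and $M\ne0$ are finite measures, and integrands are extended to $u=0$ by continuity. The diffusion above corresponds to $(\Lambda,M)=(2\delta_0,\delta_0)$.

Handa \cite{H} studied, up to a constant time change, the pairs
\begin{equation}\label{Hpair}
\Lambda=(1+\alpha)B_{1-\alpha,1+\alpha},\qquad M=B_{1-\alpha,\alpha},\qquad 0<\alpha<1 .
\end{equation}
His main result (Theorem~3.2 in \cite{H}) gives the stationary distribution of the measure-valued process in the form
\begin{equation}\label{mix}
\int\cD_m(d\rho)K(\rho,\cdot)
\end{equation}
with a kernel $K$ that does not depend on $m$. Namely, $K(\rho,\cdot)=\cD^{(\alpha,\alpha)}_\rho$, where $\cD_\rho^{(\alpha,\beta)}$ denotes the law of the Pitman--Yor random measure with parameters $(\alpha,\beta)$ and mean $\rho$. The proof uses the representation of the process as a time-changed ratio of stable branching processes \cite{BBC,FH}. By \cite{BBC}, a jump mechanism has such a representation only if $\Lambda$ is a multiple of a beta law whose parameters add up to $2$. One might therefore expect \eqref{Hpair} to be the only jump models with an equilibrium of this form. We consider the following two problems.
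\begin{itemize}
\item[(I)] Find all pairs $(\Lambda,M)$ whose stationary distributions have the form \eqref{mix} for some Markov kernel $K$.
\item[(II)] Given the total mass $\theta=m(E)$, find all pairs $(\Lambda,M)$ for which $\cD_m$ itself is stationary.
\end{itemize}

We solve both. For $0\le\alpha\le1$ and $\beta\ge0$ put
\begin{equation}\label{pair}
\begin{split}
\Lambda_{\alpha,\beta}(du)&=[1+\alpha+(\beta-\alpha)u]\,B_{1-\alpha,1+\beta}(du),\\
M_{\alpha,\beta}&=\alpha B_{1-\alpha,1+\beta}+(1-\alpha)B_{2-\alpha,\beta},
\end{split}
\end{equation}
where $B_{0,b}=\delta_0$ and $B_{a,0}=\delta_1$. The stationary distribution for this pair is
\begin{equation}\label{P}
P_{\alpha,\beta,m}=\int\cD_m(d\rho)\,\cD^{(\alpha,\beta)}_\rho .
\end{equation}
Conversely, apart from the trivial case $M=c\delta_1$, the multiples of \eqref{pair} are the only solutions of~(I). This remains true if \eqref{mix} is required for just two values of $m(E)$ (Theorem~\ref{main}). Handa's theorem is the diagonal $0<\alpha=\beta<1$, and $\alpha=1$ gives the diffusion. For $\alpha<1$ and $\beta\neq\alpha$, the measure $\Lambda_{\alpha,\beta}$ is not a multiple of a beta law. For $\alpha=0<\beta$, \eqref{P} is the law of the hierarchical Dirichlet process \cite{TJBB} with one group.

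Problem (II) has many more solutions. For $\tau>0$, say that $M$ is \emph{$\tau$-matched} to $\Lambda$ if $\int_{[0,1]}(1-u)^{-\tau}\Lambda(du)<\infty$ and, for some $c\ge0$,
\begin{equation}\label{match}
M(du)=\tfrac12\Lambda(\{0\})\delta_0(du)+u(1-u)^{\tau-1}\Bigl[c+\int_{(u,1)}\frac{\Lambda(dv)}{v^2(1-v)^\tau}\Bigr]du .
\end{equation}
The answer to (II) is that $M$ is $\theta$-matched to $\Lambda$ (Theorem~\ref{dir}). In particular, every beta law $\Lambda=B_{a,b}$ admits, for each $\theta<b$, a mutation mechanism under which the Ewens sampling formula with parameter $\theta$ holds exactly.

Apart from \cite{H} and its sequel \cite{H2} on ergodic properties, the closest earlier results concern two special cases of \eqref{A}. For ordinary mutation, $M=c\delta_0$, the equilibrium is described by recursions and integral equations \cite{DGP,G}. In that case M\"ohle \cite{M} showed that the sampling formula belongs to Pitman's two-parameter family only in the Ewens case, and Albuquerque, Mac\^edo and Ospina \cite{AMO} showed that it is of Gibbs type only for Kingman's coalescent. For $\Lambda=0$ the equilibria correspond to the regenerative structures of Gnedin and Pitman \cite{GP}, and $M_{\alpha,\beta}(du)/u$ is, up to a constant, the measure they associate with the $(\alpha,\beta)$ partition. Giardin\`a and M\"ohle \cite{GM} treat $\Lambda=0$, $c_1=c_2$, $M=B_{a,b}$, and decide when the equilibrium is a beta law and when it is reversible. The laws \eqref{P} themselves are well known in Bayesian nonparametrics \cite{TJBB,CLOP}. We use no branching process: our argument factors the reproduction operator through the mutation operator, and then applies the Chinese restaurant rule and the regenerative property from \cite{GP}.

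Section~\ref{sec2} deals with two types and proves the necessity part of (I). Section~\ref{sec3} identifies the stationary distributions of the measure-valued processes and completes both answers. In Section~\ref{sec4} we prove the irreversibility conjectured in Section~4 of \cite{H}, where the symmetric two-type case was left open.

\section{The two-type model}\label{sec2}

Write $\theta=c_1+c_2$, $q=c_1/\theta$ and $(a)_n=a(a+1)\cdots(a+n-1)$. Define
\begin{align*}
\lambda_{n,l}&=\int u^{l-2}(1-u)^{n-l}\Lambda(du),&\lambda_n&=\sum_{l=2}^n\binom nl\lambda_{n,l}=\int g_n(u)\frac{\Lambda(du)}{u^2},\\
\phi_{n,l}&=\int u^{l-1}(1-u)^{n-l}M(du),&\phi_n&=\sum_{l=1}^n\binom nl\phi_{n,l}=\int[1-(1-u)^n]\frac{M(du)}u,
\end{align*}
where $g_n(u)=1-(1-u)^n-nu(1-u)^{n-1}$. Directly from the definitions,
\begin{equation}\label{rel}
\begin{aligned}
(n-1)\lambda_{n,2}&=\lambda_n-\lambda_{n-1},&\qquad\lambda_{n,l+1}&=\lambda_{n-1,l}-\lambda_{n,l},\\
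\phi_{n,1}&=\phi_n-\phi_{n-1},&\phi_{n,l+1}&=\phi_{n-1,l}-\phi_{n,l}.
\end{aligned}
\end{equation}
In particular, the sequences $(\lambda_n)$ and $(\phi_n)$ determine $\Lambda$ and $M$. By Proposition~\ref{feller} below, \eqref{A} has a unique stationary distribution. Expanding $Ax^n$ shows that its moments $w_n$ satisfy
\begin{equation}\label{rec}
(\lambda_n+\theta\phi_n)w_n=\sum_{l=2}^n\binom nl\lambda_{n,l}w_{n-l+1}+\theta q\sum_{l=1}^n\binom nl\phi_{n,l}w_{n-l}.
\end{equation}
Thus, for fixed $\theta$, $w_n$ is a polynomial in $q$ of degree at most $n$.

We start with two reformulations of \eqref{match}.

\begin{lemma}\label{lem:match}
For $\tau>0$ the following are equivalent.
\begin{itemize}
\item[(a)] $M$ is $\tau$-matched to $\Lambda$.
\item[(b)] For every polynomial $g$ with $g(0)=g'(0)=0$,
\begin{equation}\label{weak}
\int g(u)\frac{\Lambda(du)}{u^2}=\int\bigl[(1-u)g'(u)-\tau g(u)\bigr]\frac{M(du)}u .
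\end{equation}
\item[(c)] $\lambda_n+\tau\phi_n=n(\tau+n-1)\phi_{n,1}$ for all $n\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $g_n(0)=0$ and $g_n'(u)=n(n-1)u(1-u)^{n-2}$. Hence the $g_n$, $n\ge2$, span the polynomials in (b). For $g=g_n$, \eqref{weak} reads $\lambda_n=n(n-1)\phi_{n,1}-\tau(\phi_n-n\phi_{n,1})$. So (b) and (c) are equivalent.

Write $g(u)=u^2\tilde g(u)$. The atoms at $0$ and $1$ contribute
\begin{equation}\label{atoms}
\bigl[\Lambda(\{0\})-2M(\{0\})\bigr]\tilde g(0)+\bigl[\Lambda(\{1\})+\tau M(\{1\})\bigr]\tilde g(1)
\end{equation}
to the left side of \eqref{weak} minus the right side. With $\psi=(1-u)^\tau g$, the open interval contributes
\begin{equation}\label{inner}
\int_{(0,1)}\psi(u)\frac{\Lambda(du)}{u^2(1-u)^\tau}-\int_{(0,1)}\psi'(u)\frac{M(du)}{u(1-u)^{\tau-1}} .
\end{equation}
Under (a), \eqref{atoms} is zero. So is \eqref{inner}, by Fubini's theorem, since $\psi(0)=\psi(1)=0$ and $\int_0^v|\psi'|\le Cv^2$. This gives (b).

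Assume (b). By approximation, \eqref{weak} holds for all $\tilde g\in C^1[0,1]$, so \eqref{inner} vanishes for $\psi\in C_c^\infty(0,1)$. Thus, on $(0,1)$, the measure $u^{-1}(1-u)^{1-\tau}M(du)$ has distributional derivative $-u^{-2}(1-u)^{-\tau}\Lambda(du)$. It therefore has a nonnegative nonincreasing density, with some limit $c\ge0$ at $1$. This says that the restrictions of $M$ and $\Lambda$ to $(0,1)$ are $\tau$-matched. Then \eqref{inner} vanishes for every $g$ in (b), hence so does \eqref{atoms}, and (a) follows.
\end{proof}

\begin{lemma}\label{lem:rates}
For the pair \eqref{pair},
\begin{equation}\label{tot}
\phi_n=\frac{n(1+\beta)_{n-1}}{(2-\alpha+\beta)_{n-1}},\qquad\lambda_n=(n-1)\phi_n .
\end{equation}
If $0<\alpha<1$ and $\beta>0$, then $M_{\alpha,\beta}$ is $\beta$-matched to $\alpha\Lambda_{\alpha,\beta}$, and
\begin{equation}\label{phinl}
\phi_{n,l}=\phi_n\,\frac{(1-\alpha)_{l-1}(\beta)_{n-l}}{(\beta)_n}\cdot\frac{l\beta+(n-l)\alpha}{n}.
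\end{equation}
\end{lemma}

\begin{proof}
The measures \eqref{pair} are weakly continuous in $(\alpha,\beta)$, so we may assume $0<\alpha<1$ and $\beta>0$. Let $h(u)=Cu^{-\alpha}(1-u)^\beta$ be the density of $B_{1-\alpha,1+\beta}$. Then
\begin{equation}\label{dens}
\frac{M_{\alpha,\beta}(du)}u=\Bigl(\frac\alpha u+\frac\beta{1-u}\Bigr)h\,du=-h'\,du,\qquad
\frac{\Lambda_{\alpha,\beta}(du)}{u^2}=-\Bigl(\frac{1-u}u\,h\Bigr)'du .
\end{equation}
Integration by parts gives
\[
\phi_n=n\int_0^1(1-u)^{n-1}h\,du,\qquad\lambda_n=\int_0^1g_n'\,\frac{1-u}u\,h\,du,\qquad\phi_{n,l}=\int_0^1\bigl(u^l(1-u)^{n-l}\bigr)'h\,du .
\]
Evaluating these beta integrals yields \eqref{tot} and \eqref{phinl}. Finally, $u^{-1}(1-u)^{1-\beta}M_{\alpha,\beta}(du)$ has density $Cu^{-1-\alpha}[\alpha+(\beta-\alpha)u]$. This equals $C\beta$ at $u=1$, and its derivative is $-\alpha Cu^{-2-\alpha}[1+\alpha+(\beta-\alpha)u]$. So \eqref{match} holds for $\alpha\Lambda_{\alpha,\beta}$ with $\tau=\beta$ and $c=C\beta$.
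\end{proof}

We can now show that no other pair solves (I). No regularity of the kernel is assumed.

\begin{theorem}\label{nec}
Suppose that $M([0,1))>0$. Let $\theta_1\ne\theta_2$ be positive, and let $K$ be a Markov kernel on $[0,1]$ such that $\int B_{c_1,c_2}(dy)K(y,\cdot)$ is stationary for \eqref{A} whenever $c_1+c_2\in\{\theta_1,\theta_2\}$. Then $(\Lambda,M)=c(\Lambda_{\alpha,\beta},M_{\alpha,\beta})$ for some $c>0$, $0\le\alpha\le1$ and $\beta\ge0$.
\end{theorem}

\begin{proof}
\emph{Step 1: two polynomial identities.}
For fixed $\theta$, a bounded Borel function whose integral against $B_{\theta q,\theta(1-q)}$ is zero for all $q\in(0,1)$ vanishes a.e. This is the uniqueness theorem for the two-sided Laplace transform in the variable $\log(y/(1-y))$. Moreover, $y^j$ has integral $(\theta q)_j/(\theta)_j$, which has degree $j$ in $q$. The function $k_n(y)=\int x^nK(y,dx)$ has integral $w_n$ when $\theta=\theta_1$. It is therefore a.e.\ equal to a polynomial of degree at most $n$, which we again call $k_n$.

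Put $G_n=\sum_{l=1}^n\binom nl\phi_{n,l}k_{n-l}$. Integration by parts gives
\[
c_1\int G_n\,dB_{c_1,c_2}=\int\bigl[\theta yG_n-y(1-y)G_n'\bigr]dB_{c_1,c_2}.
\]
Insert this in \eqref{rec} and use the uniqueness theorem again. For $\theta=\theta_1$ and $\theta=\theta_2$ we get
\[
\sum_{l=2}^n\binom nl\lambda_{n,l}k_{n-l+1}-\lambda_nk_n-y(1-y)G_n'+\theta(yG_n-\phi_nk_n)=0 .
\]
Consequently,
\begin{equation}\label{two}
\phi_nk_n=yG_n,\qquad\sum_{l=2}^n\binom nl\lambda_{n,l}k_{n-l+1}=\lambda_nk_n+\phi_n\,y(1-y)\Bigl(\frac{k_n}y\Bigr)' .
\end{equation}

\emph{Step 2: the three leading coefficients.}
Write $k_n=a_ny^n+b_ny^{n-1}+d_ny^{n-2}+\cdots$. The first identity in \eqref{two} gives $\phi_na_n=n\phi_{n,1}a_{n-1}$. Since $a_0=1$ and $\phi_{n,1}>0$, all $a_n$ are positive. The coefficient of $y^n$ in the second identity now shows that
\begin{equation}\label{lam}
\lambda_n=(n-1)\phi_n .
\end{equation}
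Taking the coefficients of $y^{n-1}$ and $y^{n-2}$ in the second identity, and that of $y^{n-2}$ in the first, we obtain
\begin{align}
\phi_n[b_n+(n-1)a_n]&=\tbinom n2\lambda_{n,2}a_{n-1},&&n\ge2,\label{e1}\\
\phi_n[2d_n+(n-2)b_n]&=\tbinom n2\lambda_{n,2}b_{n-1}+\tbinom n3\lambda_{n,3}a_{n-2},&&n\ge3,\label{e2}\\
\phi_nd_n&=n\phi_{n,1}d_{n-1}+\tbinom n2\phi_{n,2}b_{n-2}+\tbinom n3\phi_{n,3}a_{n-3},&&n\ge4.\label{e3}
\end{align}

\emph{Step 3: a linear recursion.}
If $M=c\delta_0$, then \eqref{lam} gives $\Lambda=2c\delta_0$, which is the case $\alpha=1$. Assume from now on that $M((0,1])>0$. By Fubini's theorem,
\[
h_n:=\frac{\phi_n}n=\int(1-u)^{n-1}H(du),\qquad H(du)=M(\{0\})\delta_0(du)+\Bigl(\int_{(u,1]}\frac{M(dv)}v\Bigr)du .
\]
So $h_n$ is positive and strictly decreasing, and we may define $z_n=h_n/(h_{n-1}-h_n)$ for $n\ge2$. Abbreviate $z=z_n$, $z'=z_{n-1}$, $z''=z_{n-2}$ and $\varepsilon=h_{n-1}-h_n$. Then $h_n=\varepsilon z$ and $h_{n-2}-h_{n-1}=\varepsilon(z+1)/z'$. From \eqref{rel} and \eqref{lam},
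\begin{gather*}
\phi_n=n\varepsilon z,\qquad\phi_{n,1}=\varepsilon(z-n+1),\qquad\lambda_{n,2}=\varepsilon(2z-n+2)\qquad(n\ge2),\\
\phi_{n,2}=\frac\varepsilon{z'}[nz'-(n-2)(z+1)],\qquad\lambda_{n,3}=\frac\varepsilon{z'}[nz'-(n-3)(z+1)]\qquad(n\ge3),\\
\phi_{n,3}=\frac\varepsilon{z'z''}\bigl[(2n-3)(z+1)z''-(n-3)(z+1)(z'+1)-nz'z''\bigr]\qquad(n\ge4).
\end{gather*}
The recursion for $a_n$, then \eqref{e1}, then \eqref{e2} give
\[
a_n=\frac{z-n+1}z\,a_{n-1},\qquad b_n=\binom n2\frac{a_{n-1}}z,\qquad d_n=\binom n3\frac{a_{n-2}}{zz'}\Bigl(z-z'+\frac{3n-5}4\Bigr).
\]
Substitute these in \eqref{e3} and divide by $\binom n3\varepsilon a_{n-3}/(z'z'')$:
\begin{align*}
n(z''-n+3)\Bigl(z-z'+\frac{3n-5}4\Bigr)
={}&(n-3)(z-n+1)\Bigl(z'-z''+\frac{3n-8}4\Bigr)\\
&+\tfrac32(n-3)[nz'-(n-2)(z+1)]\\
&+(2n-3)(z+1)z''-(n-3)(z+1)(z'+1)-nz'z''.
\end{align*}
The terms of degree $2$ and of degree $0$ in $(z,z',z'')$ cancel. The left side minus the right side is $-\frac14n(n-3)(z-2z'+z'')$. Hence $(z_n)_{n\ge2}$ is an arithmetic progression.

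\emph{Step 4: identification.}
Since $\phi_{n,1}>0$, we have $z_n>n-1$, so the common difference is at least~$1$. Thus $z_n=(n-1+\beta)/(1-\alpha)$ for some $0\le\alpha<1$ and $\beta>-1$. From $h_n/h_{n-1}=z_n/(z_n+1)$ we get $h_n=h_1(1+\beta)_{n-1}/(2-\alpha+\beta)_{n-1}$, that is, $H=h_1B_{1-\alpha,1+\beta}$. As $H$ has a nonincreasing density on $(0,1)$, it follows that $\beta\ge0$. By \eqref{lam} and \eqref{tot}, the pairs $(\Lambda,M)$ and $h_1(\Lambda_{\alpha,\beta},M_{\alpha,\beta})$ have the same sequences $(\lambda_n)$ and $(\phi_n)$, so they coincide.
\end{proof}

In the language of partitions, the coefficients in Step~2 describe samples of size $n$ with at least $n-2$ types. The same configurations are used in \cite{AMO} for ordinary mutation.

\section{The measure-valued model}\label{sec3}

From now on $E$ is a compact metric space with more than one point, $\cM_1(E)$ is the space of Borel probability measures on $E$ with the weak topology, and $\la\mu,f\ra=\int f\,d\mu$. Let $m$ be a finite measure on $E$ with $\theta=m(E)>0$. Denote by $\cF$ the space of functions $\Phi_f(\mu)=\la\mu^{\otimes n},f\ra$, with $n\ge1$ and $f\in C(E^n)$. We also need the space $\cF^*$ of functions of a type and a measure of the form
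\[
F(r,\mu)=\la\mu^{\otimes n},f(r,\cdot)\ra,\qquad f\in C(E^{1+n}).
\]
We regard $\cF$ as a subspace of $\cF^*$. For $F\in\cF^*$ put
\[
T_uF(r,\mu)=F\bigl(r,(1-u)\mu+u\delta_r\bigr),\qquad DF=\frac\partial{\partial u}T_uF\Big|_{u=0},\qquad SF(\mu)=\int\mu(dr)F(r,\mu).
\]
The measure-valued version of \eqref{A} is
\begin{equation}\label{gen}
\cA\Phi(\mu)=\cR\Phi(\mu)+\int m(dr)\,\cN\Phi(r,\mu),\qquad\Phi\in\cF,
\end{equation}
where the reproduction and mutation operators are
\[
\cR\Phi=\int\frac{\Lambda(du)}{u^2}(ST_u\Phi-\Phi),\qquad\cN\Phi=\int\frac{M(du)}u(T_u\Phi-\Phi).
\]
For the pair \eqref{Hpair}, $\cA$ is $1+\alpha$ times the operator $\cA_{\alpha,m}$ of \cite{H}.

For $I\subset[n]=\{1,\dots,n\}$, let $F_I(r,\mu)$ be obtained from $f\in C(E^n)$ by setting the variables indexed by $I$ equal to $r$ and integrating the others against $\mu$. Then
\begin{equation}\label{exp}
T_u\Phi_f-\Phi_f=\sum_{\emptyset\ne I\subset[n]}u^{|I|}(1-u)^{n-|I|}(F_I-\Phi_f),
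\end{equation}
and $SF_I=\Phi_f$ if $|I|=1$. So the integrands defining $\cR$ and $\cN$ are polynomials in $u$. The next statement is proved as in \cite{H}.

\begin{prop}\label{feller}
The closure of $\cA$ generates a Feller semigroup on $C(\cM_1(E))$. It has a unique stationary distribution $P$, characterized by $E^P[\cA\Phi]=0$ for all $\Phi\in\cF$.
\end{prop}

\begin{proof}
The positive maximum principle is clear from \eqref{gen}. By \eqref{exp}, $\cA\Phi_f=\Phi_{Lf}-\gamma_n\Phi_f$, where $\gamma_n=\lambda_n+\theta\phi_n>0$ and $L$ is a positive operator of norm $\gamma_n$ on $C(E^n)$. For $s>0$ the operator $s+\gamma_n-L$ is invertible, so the range of $s-\cA$ contains the dense space $\cF$. Theorem~2.2 and Proposition~9.2 in Chapter~4 of \cite{EK} give the semigroup and the characterization. A stationary distribution exists by compactness. It is unique because $\Phi_{Lf}$ is a sum of terms of degree less than $n$, so that $E^P[\Phi_f]$ is determined by induction on $n$.
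\end{proof}

If $m=c_1\delta_{r_1}+c_2\delta_{r_2}$ with $r_1\neq r_2$, then $\cA$ reduces to \eqref{A} on the measures $x\delta_{r_1}+(1-x)\delta_{r_2}$. By uniqueness, its stationary distribution is carried by these measures and is the one considered in Section~\ref{sec2}.

Recall that, for $0\le\alpha<1$ and $\beta>-\alpha$, $\cD_\rho^{(\alpha,\beta)}$ is the law of $\sum_{i\ge1}V_i\prod_{j<i}(1-V_j)\delta_{\xi_i}$, where the $V_i\sim B_{1-\alpha,\beta+i\alpha}$ and $\xi_i\sim\rho$ are independent. For $\alpha>0$ this agrees with the biased stable description used in \cite{H}; see \cite{PY}. Also $\cD_m=\cD^{(0,\theta)}_{m/\theta}$. By Pitman's formula (Theorem~3.2 in \cite{P}),
\begin{equation}\label{mom}
\int\cD_\rho^{(\alpha,\beta)}(d\mu)\Phi_f(\mu)=\sum_\pi p(\pi)\la\rho^{\otimes k},f_\pi\ra,\qquad
p(\pi)=\frac{\prod_{i=1}^{k-1}(\beta+i\alpha)}{(1+\beta)_{n-1}}\prod_{j=1}^k(1-\alpha)_{n_j-1}.
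\end{equation}
Here $\pi$ runs over the partitions of $[n]$, its blocks have sizes $n_1,\dots,n_k$, and $f_\pi$ is obtained from $f$ by identifying the variables within each block. We let $\cD_\rho^{(1,\beta)}$ be the point mass at $\rho$, and $\cD^{(0,0)}_\rho$ the law of $\delta_{\xi_1}$. Then \eqref{mom} holds in these cases too. Our main theorem is the following answer to (I).

\begin{theorem}\label{main}
{\rm(i)} Let $0\le\alpha\le1$, $\beta\ge0$ and $(\Lambda,M)=(\Lambda_{\alpha,\beta},M_{\alpha,\beta})$. For every finite nonzero measure $m$, the unique stationary distribution of \eqref{gen} is $P_{\alpha,\beta,m}$.

{\rm(ii)} Let $(\Lambda,M)$ be any pair with $M([0,1))>0$. Suppose that there are a Markov kernel $K$ on $\cM_1(E)$ and positive numbers $\theta_1\ne\theta_2$ such that \eqref{mix} is stationary for \eqref{gen} whenever $m(E)\in\{\theta_1,\theta_2\}$. Then $(\Lambda,M)$ is a positive multiple of one of the pairs in {\rm(i)}.
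\end{theorem}

The case $M=c\delta_1$ omitted from (ii) is trivial. Since $\cR\Phi(\delta_r)=0$, the stationary distribution is then $P_{0,0,m}$ for every $\Lambda$. The next theorem answers (II). It also shows that one value of $m(E)$ would not be enough in (ii).

\begin{theorem}\label{dir}
Let $\theta>0$. Then $\cD_m$ is stationary for \eqref{gen} for every $m$ with $m(E)=\theta$ if and only if $M$ is $\theta$-matched to $\Lambda$.
\end{theorem}

The proofs rest on three identities. The first expresses reproduction in terms of mutation.

\begin{lemma}\label{lem:fac}
If $M$ is $\tau$-matched to $\Lambda$, then $\cR\Phi=S(D-\tau)\cN\Phi$ for all $\Phi\in\cF$.
\end{lemma}

\begin{proof}
Fix $\mu$ and put $g(u)=ST_u\Phi(\mu)-\Phi(\mu)$. By \eqref{exp}, $g$ is a polynomial with $g(0)=g'(0)=0$. Since $T_vT_u=T_{u+v(1-u)}$, we have $DT_u=(1-u)\partial_uT_u$. Therefore
\[
S(D-\tau)(T_u\Phi-\Phi)(\mu)=(1-u)g'(u)-\tau g(u).
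\]
Integrate against $M(du)/u$ and apply \eqref{weak}.
\end{proof}

In the next two lemmas and the proof of Theorem~\ref{main}(i), $K$ denotes the operator
\[
KF(r,\rho)=\int\cD_\rho^{(\alpha,\beta)}(d\mu)F(r,\mu).
\]
By \eqref{mom} it preserves $\cF^*$ and $\cF$. The second identity is an operator form of the Chinese restaurant rule.

\begin{lemma}\label{lem:crp}
For $F\in\cF^*$,
\begin{equation}\label{crp}
KS(\beta-D)F=S(\beta-\alpha D)KF .
\end{equation}
In particular,
\begin{equation}\label{ibp}
E^{\cD_m}[S(\theta-D)F]=E^{\cD_m}\Bigl[\int m(dr)F(r,\cdot)\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be given by $f(r_0,r_1,\dots,r_n)$, and put $f_i(r_1,\dots,r_n)=f(r_i,r_1,\dots,r_n)$. Differentiation gives
\begin{equation}\label{SD}
SF=\Phi_f,\qquad SDF=\sum_{i=1}^n\Phi_{f_i}-n\Phi_f .
\end{equation}
Fix $\rho$. For a partition $\pi$ of $[n]$ with $k$ blocks, identify the variables $r_1,\dots,r_n$ within blocks, obtaining a function $f_\pi(r_0,s_1,\dots,s_k)$. Let $J_0$ be its integral against $\rho^{\otimes(k+1)}$, and let $J_j$ be the integral of $f_\pi(s_j,s_1,\dots,s_k)$ against $\rho^{\otimes k}$.

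By \eqref{mom}, adding the element $0$ to $\pi$ as a new block multiplies $p(\pi)$ by $(\beta+k\alpha)/(\beta+n)$. Adding it to the $j$th block multiplies $p(\pi)$ by $(n_j-\alpha)/(\beta+n)$. Hence the left side of \eqref{crp} is
\begin{align*}
(\beta+n)K\Phi_f-\sum_iK\Phi_{f_i}
&=\sum_\pi p(\pi)\Bigl[(\beta+k\alpha)J_0+\sum_{j=1}^k(n_j-\alpha)J_j-\sum_{j=1}^kn_jJ_j\Bigr]\\
&=\sum_\pi p(\pi)\Bigl[\beta J_0-\alpha\Bigl(\sum_{j=1}^kJ_j-kJ_0\Bigr)\Bigr].
\end{align*}
Applying \eqref{SD} to each term of $KF(r,\rho)=\sum_\pi p(\pi)\la\rho^{\otimes k},f_\pi(r,\cdot)\ra$ gives the same expression for the right side. For \eqref{ibp}, take $(\alpha,\beta)=(0,\theta)$ and $\rho=m/\theta$.
\end{proof}

The third identity is the regenerative property of the $(\alpha,\beta)$ partition, due to Gnedin and Pitman \cite{GP}. We include the short verification.

\begin{lemma}\label{lem:reg}
If $0<\alpha<1$, $\beta>0$ and $M=M_{\alpha,\beta}$, then $SK\cN\Phi=0$ for all $\Phi\in\cF$.
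\end{lemma}

\begin{proof}
By \eqref{exp} and \eqref{mom}, with $p(\emptyset)=1$,
\[
SK\cN\Phi_f(\rho)=\sum_\pi\Bigl[\sum_{I\in\pi}\phi_{n,|I|}\,p(\pi\setminus\{I\})-\phi_np(\pi)\Bigr]\la\rho^{\otimes k},f_\pi\ra .
\]
For a block $I$ of size $l$, \eqref{phinl} and \eqref{mom} give
\[
\phi_{n,l}\,p(\pi\setminus\{I\})=\phi_np(\pi)\,\frac{l\beta+(n-l)\alpha}{n(\beta+(k-1)\alpha)} .
\]
The last fractions add up to $1$ over the $k$ blocks, so every bracket vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Fix $\Phi\in\cF$. By \eqref{exp} and \eqref{mom}, $E^{P_{\alpha,\beta,m}}[\cA\Phi]$ is continuous in $(\alpha,\beta)\in[0,1]\times[0,\infty)$. So it suffices to show that it vanishes when $0<\alpha<1$ and $\beta>0$.

Put $F=K\cN\Phi\in\cF^*$. Lemma~\ref{lem:reg} says that $SF=0$. Lemmas~\ref{lem:rates} and~\ref{lem:fac} give $\alpha\cR\Phi=S(D-\beta)\cN\Phi$. Hence, by \eqref{crp},
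\[
\alpha K\cR\Phi=S(\alpha D-\beta)F=\alpha SDF .
\]
Using \eqref{ibp}, we conclude that
\[
E^{P_{\alpha,\beta,m}}[\cA\Phi]=E^{\cD_m}\Bigl[K\cR\Phi+\int m(dr)F(r,\cdot)\Bigr]=E^{\cD_m}[SDF+S(\theta-D)F]=\theta E^{\cD_m}[SF]=0 .
\]
Proposition~\ref{feller} now gives (i).

(ii) Fix $r_1\ne r_2$ in $E$ and consider only $m=c_1\delta_{r_1}+c_2\delta_{r_2}$. Theorem~\ref{nec} applies to the kernel that assigns to $y$ the law of $\mu(\{r_1\})$ under $K(y\delta_{r_1}+(1-y)\delta_{r_2},d\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dir}]
If $M$ is $\theta$-matched to $\Lambda$, then \eqref{ibp} and Lemma~\ref{lem:fac} give
\[
E^{\cD_m}[\cA\Phi]=E^{\cD_m}[\cR\Phi+S(\theta-D)\cN\Phi]=0 .
\]
Conversely, stationarity for two-point measures $m$ means that \eqref{rec} holds with $w_n=(\theta q)_n/(\theta)_n$ for all $q\in(0,1)$. The coefficient of $q^n$ gives condition (c) of Lemma~\ref{lem:match} with $\tau=\theta$.
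\end{proof}

\begin{rems}
(i) Let $0<\alpha<1$ and $\beta=\alpha\theta$. Replacing $(M,m)$ by $(M/\alpha,\alpha m)$ does not change $\cA$, so by Lemma~\ref{lem:rates} both theorems apply. They give the known identity $P_{\alpha,\alpha\theta,m}=\cD_{\alpha m}$; see the remark after Lemma~3.5 in \cite{H}.

(ii) For nonatomic $m$, two applications of \eqref{mom} give a sampling formula. A sample of size $n$ from $P_{\alpha,\beta,m}$ induces a given partition with block sizes $n_1,\dots,n_k$ with probability
\begin{equation}\label{eppf}
\frac{\theta^k}{(1+\beta)_{n-1}}\sum_{j_1,\dots,j_k}\frac{\prod_{i=1}^{J-1}(\beta+i\alpha)}{(\theta)_J}\prod_{i=1}^k(j_i-1)!\,\sigma_\alpha(n_i,j_i).
\end{equation}
Here $1\le j_i\le n_i$, $J=j_1+\dots+j_k$, and $\sigma_\alpha(n,j)$ is the sum of $\prod_{I\in\pi}(1-\alpha)_{|I|-1}$ over the partitions $\pi$ of $[n]$ into $j$ blocks. Formulas of this kind for hierarchical random measures are given in \cite{CLOP}.
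\end{rems}

The law $P_{\alpha,\beta,m}$ also makes sense for $-\alpha<\beta<0$. We show next that the restriction $\beta\ge0$ cannot be removed even for a single value of $\theta$. Moreover, outside the Dirichlet case of Remark~(i), the equilibrium essentially determines the mechanisms.

\begin{prop}\label{uniq}
Let $0\le\alpha<1$, $\beta>-\alpha$, $\theta>0$ and $\beta\ne\alpha\theta$. Suppose that, for some pair $(\Lambda,M)$, the law $P_{\alpha,\beta,m}$ is stationary for every $m$ with $m(E)=\theta$. Then $\beta\ge0$, and $(\Lambda,M)=c(\Lambda_{\alpha,\beta},M_{\alpha,\beta})$ on $[0,1)$ for some $c>0$. If $\beta>0$, this equality holds on $[0,1]$.
\end{prop}

\begin{proof}
For two-point measures $m$, the moment $w_n=a_nq^n+b_nq^{n-1}+d_nq^{n-2}+\cdots$ is the generating function of the number of blocks under \eqref{eppf}. Sampling consistency gives $b_n=\frac n2(a_{n-1}-a_n)$. For $n\ge2$, \eqref{eppf} gives
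\[
t_n:=\frac{a_{n-1}}{a_n}=\frac{(\theta+n-1)(\beta+n-1)}{\theta(\beta+(n-1)\alpha)},\qquad
s_n:=\frac{t_n-1}{n-1}=\frac{n-1+\beta+\theta(1-\alpha)}{\theta(\beta+(n-1)\alpha)} .
\]
The $s_n$ are distinct, because $(1-\alpha)(\beta-\alpha\theta)\ne0$. The coefficient of $q^n$ in \eqref{rec}, together with \eqref{rel}, yields
\begin{equation}\label{top}
\lambda_n+\theta\phi_n=\theta nt_n\phi_{n,1}\quad(n\ge2),\qquad
\lambda_{n,2}=\theta\Bigl[\frac{nt_n-1}{n-1}\phi_{n,1}-t_{n-1}\phi_{n-1,1}\Bigr]\quad(n\ge3).
\end{equation}
In particular $\phi_{n,1}>0$. For $n\ge4$, the coefficient of $q^{n-2}$ yields
\[
\theta nt_n\phi_{n,1}d_n=\tbinom n2\lambda_{n,2}b_{n-1}+\tbinom n3\lambda_{n,3}a_{n-2}
+\theta\bigl[n\phi_{n,1}d_{n-1}+\tbinom n2\phi_{n,2}b_{n-2}+\tbinom n3\phi_{n,3}a_{n-3}\bigr].
\]
By \eqref{rel} and \eqref{top}, this is a linear relation among $\phi_{n,1}$, $\phi_{n-1,1}$ and $\phi_{n-2,1}$ whose coefficients depend only on $n,\alpha,\beta,\theta$. The two terms containing $\phi_{n-2,1}$ cancel. The coefficient of $\phi_{n-1,1}$ is $\theta\binom n3a_{n-2}$ times
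\[
-\tfrac32(n-1)s_{n-1}+[(2n-3)s_{n-1}+2]+\tfrac32(n-3)s_{n-2}-2t_{n-2}=\tfrac12(n-3)(s_{n-1}-s_{n-2})\ne0 .
\]
So the relation determines $\phi_{n-1,1}/\phi_{n,1}$ for all $n\ge4$. It is also satisfied by the positive numbers
\[
\phi^*_{n,1}=\frac{(1+\beta)_{n-2}(\beta+(n-1)\alpha)}{(2-\alpha+\beta)_{n-1}}=\int(1-u)^{n-2}[\alpha(1-u)+\beta u]\,B_{1-\alpha,1+\beta}(du).
\]
For $\beta>0$ this follows from Theorem~\ref{main}(i), and it extends to $\beta>-\alpha$ because all terms are rational in $\beta$ without poles there. Thus $\phi_{n,1}=c\phi_{n,1}^*$ for $n\ge3$, which means that
\[
M(du)=c\Bigl(\alpha+\frac{\beta u}{1-u}\Bigr)B_{1-\alpha,1+\beta}(du)\quad\text{on }[0,1).
\]
Positivity near $1$ forces $\beta\ge0$, and then $M=cM_{\alpha,\beta}$ on $[0,1)$. Both pairs satisfy \eqref{top}. Its second equation gives $\Lambda=c\Lambda_{\alpha,\beta}$ on $[0,1)$. Its first equation, with $n=2$, then gives $(\Lambda+\theta M)(\{1\})=c\theta M_{\alpha,\beta}(\{1\})$, which is zero if $\beta>0$.
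\end{proof}

\section{Irreversibility}\label{sec4}

Handa conjectured that the process given by \eqref{Hpair} is irreversible whenever $m$ is not concentrated at one point. His Theorem~4.1 proves this unless $m$ consists of two equal atoms, in which case the third-moment obstruction used there vanishes. Symmetric two-type jump processes can in fact be reversible, as the example $\Lambda=0$, $M=B_{1,b}$ shows \cite{GM}. We work with the jump kernel instead of moments, which covers all $m$ at once.

\begin{theorem}\label{irr}
Let $(\Lambda,M)=(\Lambda_{\alpha,\beta},M_{\alpha,\beta})$ with $0\le\alpha<1$, $\beta\ge0$ and $(\alpha,\beta)\ne(0,0)$. If $m$ is not concentrated at one point, then $P_{\alpha,\beta,m}$ is not reversible.
\end{theorem}

\begin{proof}
Suppose that $P=P_{\alpha,\beta,m}$ is reversible, so that $E^P[\Phi\cA\Psi]=E^P[\Psi\cA\Phi]$ for $\Phi,\Psi\in\cF$. Choose a closed set $E_0$ with $c_1=m(E_0)>0$ and $c_2=m(E\setminus E_0)>0$, and let $Q$ be the law of $\mu(E_0)$ under $P$. Approximate the indicator of $E_0$ boundedly and pointwise by continuous functions. By \eqref{exp}, it follows that the operator \eqref{A} is symmetric on polynomials in $L^2(Q)$. Also $Q((0,1))>0$, because \eqref{mom} gives
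\[
\int x(1-x)Q(dx)=\frac{\alpha+\beta}{1+\beta}\cdot\frac{c_1c_2}{\theta(\theta+1)}>0 .
\]

Let $j(x,dy)$ be the jump kernel of \eqref{A}. For a polynomial $W(x,y)$, the symmetry of $A$ says that $\int[AW(x,\cdot)](x)Q(dx)$ does not change when the arguments of $W$ are interchanged. If $W$ is divisible by $(x-y)^2$, this integral equals $\iint W(x,y)Q(dx)j(x,dy)$, since $\Lambda$ and $M$ have no atom at $0$. Hence the finite measure $(x-y)^2Q(dx)j(x,dy)$ is symmetric.

On $(0,1)$ the kernel has a density. By \eqref{dens}, for $0<x<y<1$,
\begin{align*}
j(x,y)&=C(y-x)^{-2-\alpha}(1-x)^{\alpha-\beta}(1-y)^{\beta-1}R_{c_1}(x,1-y),\\
j(y,x)&=C(y-x)^{-2-\alpha}y^{\alpha-\beta}x^{\beta-1}R_{c_2}(1-y,x),
\end{align*}
where, with $w=1-s-t$,
\[
R_c(s,t)=st[(1+\alpha)t+(1+\beta)w]+cw(\alpha t+\beta w).
\]
These densities are positive and continuous. The equality $Q(dx)j(x,y)\,dy=Q(dy)j(y,x)\,dx$ therefore shows that $Q$ is equivalent to Lebesgue measure on $(0,1)$. If $\varrho$ is its density there, then $\chi(x,y):=j(x,y)/j(y,x)$ equals $\varrho(y)/\varrho(x)$ a.e. By continuity,
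\begin{equation}\label{coc}
\chi(x,y)\chi(y,z)=\chi(x,z),\qquad0<x<y<z<1 .
\end{equation}
In particular $\chi(x,y)\to1$ as $y\downarrow x$. The explicit formulas give the limit $((1-x)/x)^\alpha$. This is a contradiction if $\alpha>0$.

Now let $\alpha=0$, so that $\beta>0$. Put $\psi(y)=y^\beta(1-y)^{\beta-1}$. Then
\[
\chi(x,y)=\frac{\psi(y)}{\psi(x)}\cdot\frac x{1-x}\,U(x,y),\qquad U(x,y)=\frac{R_{c_1}(x,1-y)}{R_{c_2}(1-y,x)},
\]
and $U(x,y)\to c_1/c_2$ as $x\downarrow0$ for each $y$. Letting $x\downarrow0$ in $\chi(y,z)=\chi(x,z)/\chi(x,y)$ gives $\chi(y,z)=\psi(z)/\psi(y)$ for all $y<z$. Hence $U(x,y)=(1-x)/x$, which contradicts the finite limit at $x=0$.
\end{proof}

The case $0<\alpha=\beta<1$ is Handa's conjecture. None of the exclusions in Theorem~\ref{irr} can be dropped. For $\alpha=1$ the process is the reversible Fleming--Viot diffusion \cite{E}. For $\alpha=\beta=0$ the stationary process is a point mass whose position is redrawn from $m/\theta$ at rate $\theta$. If $m$ is concentrated at one point, the stationary process is constant.

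\end{document}
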